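\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{oss}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\eps}{\varepsilon}

\title{Lefschetz pencils whose critical points lie in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that every complex projective manifold has Lefschetz pencils whose critical points all lie in an arbitrarily small prescribed ball. More generally, we determine all possible limits of the critical sets of Lefschetz pencils and of their empirical measures. In dimension $n$, a random pencil of sufficiently divisible degree $d$ is confined in this way with probability at least $e^{-Cd^{n+1}}$. We also show that the complement of a ball in any projective surface admits a holomorphic submersion onto the Riemann sphere.

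\section{Introduction}

The number of critical points of a rational function on a compact Riemann surface is determined by the degree and the genus. The same happens in higher dimension. Let $X$ be a connected complex projective manifold of dimension $n\geq1$ and $\LL$ an ample line bundle on it. Two general sections $\alpha,\beta$ of $\LL^d$ define a Lefschetz pencil $u_{\alpha\beta}=[\alpha:\beta]:X\dashrightarrow\CP^1$, and
$$\#\crit(u_{\alpha\beta})=(n+1)d^n\int_Xc_1(\LL)^n+O(d^{n-1}),$$
see \cite[Proposition 2.3]{An1}. Topology fixes the number of these points but not their position. We therefore ask: \emph{which positions are possible? Can all the critical points lie in one small ball?} We show that they can, on every $X$, and that asymptotically their position obeys no constraint at all.

The typical position is well understood. Following the work of Shiffman and Zelditch \cite{SZ} on random divisors, Gayet and Welschinger \cite{GW} proved that the critical points of a fixed pencil restricted to a random hypersurface equidistribute. Ancona \cite[Theorem 1.5]{An1} showed that the expected distribution of the critical points of a random pencil converges to the curvature volume form. By Yau's theorem \cite{Yau} this form can be any smooth positive volume form of the right mass. So one can put a large \emph{proportion} of the critical points in a ball, but this gives no control on the others. The probability of leaving a region empty was studied for divisors by Shiffman, Zelditch and Zrebiec \cite{SZZ}, for zeros on curves in \cite{DGW,WX}, and for critical points of coverings of the sphere in \cite{An2}.

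In special cases our second question is easy. On $\CP^n$, an automorphism moves any finite set into a ball. On a curve, one approximates the functions without critical points that Gunning and Narasimhan \cite{GN} constructed on open Riemann surfaces. Forstneri\v c \cite{Fo} extended their theorem to all Stein manifolds, and by approximation this confines the critical points to a neighbourhood of an ample \emph{divisor}. To our knowledge nothing better was known for general $X$. When $n\geq2$ the complement of a ball is far from Stein: its holomorphic functions are constant and its meromorphic functions are rational. The problem is also overdetermined, since a pencil has only about $\frac{2}{n!}d^n\int_Xc_1(\LL)^n$ parameters, fewer than it has critical points.

\subsection*{Statements of the results}

A \emph{ball} in $X$ is the image of the open unit ball of $\C^n$ under a chart defined near the closed unit ball. A pencil has \emph{degree} $d$ if it is defined by two sections of $\LL^d$.

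\begin{theo}\label{ball}
Let $X$ be a complex projective manifold, $\LL$ an ample line bundle on $X$, and $B\subset X$ a non-empty open set. There is an integer $d_0$ such that, for every positive multiple $d$ of $d_0$, some Lefschetz pencil of degree $d$ has all its critical points in $B$.
\end{theo}

Thus every member of the pencil is smooth outside $B$. On a surface, the base points can be confined as well.

\begin{theo}\label{surface}
Let $X$ be a smooth projective surface and $B\subset X$ a ball. There is a Lefschetz pencil whose base points and critical points all lie in $B$. In particular, $X\setminus B$ admits a holomorphic submersion onto $\CP^1$.
\end{theo}

To a Lefschetz pencil $u$ we attach the probability measure
$$\nu_u=\frac1{\#\crit(u)}\sum_{p\in\crit(u)}\delta_p.$$
If the critical sets of a sequence of pencils converge, their limit contains the support of any limit of these measures. This turns out to be the only restriction.

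\begin{theo}\label{limits}
Let $\mu$ be a probability measure on $X$ and $F\subset X$ a closed set containing its support. There are Lefschetz pencils $u_k$, of degrees tending to infinity, such that $\nu_{u_k}\to\mu$ weakly and $\crit(u_k)\to F$ in the Hausdorff distance.
\end{theo}

Theorems \ref{ball} and \ref{limits} follow from a quantitative statement. It refers to the Gaussian measure on $H^0(X;\LL^d)^2$ used in \cite{An1} and recalled in Section \ref{not}.

\begin{theo}\label{main}
Let $B_1,\dots,B_r$ be balls in $X$ with disjoint closures, let $m_1,\dots,m_r>0$ have sum $1$, and let $\eps>0$. There are $d_0$ and $C$ such that the following holds for every positive multiple $d$ of $d_0$. With probability at least $e^{-Cd^{n+1}}$, a random pair $(\alpha,\beta)\in H^0(X;\LL^d)^2$ defines a Lefschetz pencil $u$ with
$$\crit(u)\subset B_1\cup\dots\cup B_r\qquad\text{and}\qquad|\nu_u(B_j)-m_j|<\eps\quad\text{for all }j.$$
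\end{theo}

The exponent $d^{n+1}$ is the one found in \cite{SZZ} for a random divisor to avoid a single small ball.

\begin{oss}
We do not prove a matching upper bound, and we treat only sufficiently divisible degrees. The construction is not equivariant, so it does not decide whether a real variety has a real pencil with only real critical points.
\end{oss}

The proof is by induction on the dimension. We first map the complement of a divisor $D$ to $\C^2$. The map fails to be a submersion along a curve, and by induction on $D$ we can arrange that this polar curve reaches infinity only inside $B$. This reduces the question to one about a compact piece of a plane curve, which we solve with Forstneri\v c's theorem and polynomial shears. A chain of small perturbations removes the remaining degenerate locus. The output is a flag of subvarieties, each carrying a function with no critical point outside $B$, and we glue these functions into a single pencil. The idea of moving critical points by automorphisms of affine space is due to Forstneri\v c \cite[Section 3]{Fo} and rests on \cite{AL}. Gluing by sums of large powers is in the spirit of Viro's patchworking \cite{Vi}.

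\subsubsection*{Organisation of the paper}
Sections \ref{not} and \ref{indep} fix the notation. Section \ref{plane} solves the problem in the plane, and Section \ref{flags} defines good flags. We construct these flags in Section \ref{constr} and turn them into pencils in Section \ref{glue}. Section \ref{count} counts the critical points in each ball, and Section \ref{end} completes the proofs.

\section{Definitions and main tools}

\subsection{Notations}\label{not}

A \emph{section of degree} $a\geq1$ is an element of $H^0(X;\LL^a)$. We fix a Hermitian metric on $\LL$ with positive curvature. It gives a K\"ahler metric on $X$, and norms and Chern connections on the powers of $\LL$. We write $|j^1s|=|s|+|\nabla s|$. The space $V_d=H^0(X;\LL^d)^2$ carries the $L^2$ norm and the Gaussian probability measure with density $\pi^{-\dim V_d}e^{-\|\alpha\|^2-\|\beta\|^2}$.

A pair $(\alpha,\beta)\in V_d$ defines a \emph{Lefschetz pencil} if $\alpha$ and $\beta$ vanish transversally along their common zero set and $u_{\alpha\beta}$ has only non-degenerate critical points. For large $d$, almost every pair does \cite[Proposition 2.11]{An1}.

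\subsection{Independent sections}\label{indep}

Let $\hat X$ be the total space of $\LL^{-1}$ minus the zero section. A section of degree $a$ is a holomorphic function on $\hat X$, homogeneous of degree $a$ on the fibres.

\begin{defi}
Sections $s_1,\dots,s_k$ of degrees $d_1,\dots,d_k$ are \emph{independent at} $p\in X$ if the map $(s_1,\dots,s_k):\hat X\to\C^k$ is a submersion at the points above $p$.
\end{defi}

If $s_i$ is given by a function $g_i$ in a local frame, this means that the vectors $(d_ig_i,\mathrm{d}g_i)\in\C\oplus T_p^*X$ are linearly independent. The following facts are immediate.
\begin{itemize}
\item[(I1)] Independence on a compact set is preserved by small perturbations of the sections.
\item[(I2)] Suppose that $s_1$ has a smooth divisor $D$ and that $p\in D$. Then $s_1,\dots,s_k$ are independent at $p$ if and only if the restrictions of $s_2,\dots,s_k$ to $D$ are.
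\item[(I3)] Suppose that $s_1(p)\neq0$ and that $d_1$ divides every $d_i$. Then $s_1,\dots,s_k$ are independent at $p$ if and only if the functions $s_i/s_1^{d_i/d_1}$, $i\geq2$, have linearly independent differentials at $p$.
\item[(I4)] Suppose that $s_1,\dots,s_k$ are independent at $p$. Let $T(z_1,\dots,z_k)$ be a polynomial that is homogeneous when $z_i$ has weight $d_i$. Then $s_1$ and $T(s_1,\dots,s_k)$ are dependent at $p$ if and only if $\partial_2T,\dots,\partial_kT$ vanish at the values of $(s_1,\dots,s_k)$ above $p$.
\item[(I5)] The critical points of a Lefschetz pencil $u_{\alpha\beta}$ are the points where $\alpha$ and $\beta$ are dependent, that is, where $j^1(\zeta_0\alpha+\zeta_1\beta)$ vanishes for some $\zeta\in\C^2\setminus\{0\}$.
\end{itemize}

\subsection{Noncritical functions in the plane}\label{plane}

We use the following case of \cite[Theorem 2.1]{Fo}. The set $Y_0$ may be empty.

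\begin{theo}[Forstneri\v c]\label{forst}
Let $Y$ be a Stein manifold, $Y_0\subset Y$ a closed analytic subset, and $k\geq1$. Let $f$ be holomorphic near $Y_0$, with a discrete critical set contained in $Y_0$. There is a holomorphic function on $Y$ that has the same critical set as $f$ and the same $k$-jet at every point of $Y_0$.
\end{theo}

Let $\Delta\subset\C^2$ be a reduced algebraic curve. We call a function \emph{transverse to $\Delta$ at} $z\in\Delta$ if its differential is non-zero on the tangent line of each branch of $\Delta$ at $z$. These tangent lines depend continuously on the point of the normalization. Hence transversality on a compact subset of $\Delta$ is open in the $C^1$ topology.

\begin{prop}\label{planelemma}
Let $A\subset\Delta$ be compact, let $a,b,q$ be positive integers and let $R>0$. There are a polynomial $P(x,y)$, a positive multiple $\ell$ of $q$ and a constant $c\neq0$ such that:
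\begin{itemize}
\item[(i)] $P$ is transverse to $\Delta$ at every point of $A$;
\item[(ii)] all the critical points of $P$ lie in $\{x=0,\ |y|>R\}$;
\item[(iii)] $P-cx^\ell$ is a combination of monomials $x^iy^j$ with $ai+bj<a\ell$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: an entire function.} Let $\iota:\tilde\Delta\to\Delta$ be the normalization and $S$ the singular set of $\Delta$. Choose a linear form $\varphi$ that is transverse to $\Delta$ at the points of $S$. The components of $\tilde\Delta$ are open Riemann surfaces. By Theorem \ref{forst}, there is a holomorphic function $f$ on $\tilde\Delta$ with no critical point outside $\iota^{-1}(S)$ and with the same $k$-jet as $\varphi\circ\iota$ on $\iota^{-1}(S)$.

Take $k$ large. Near each $z\in S$, the difference $f-\varphi\circ\iota$ is then the pull-back of an element of $\mathfrak m_z^2$, where $\mathfrak m_z$ is the maximal ideal at $z$. Indeed, the product of $\mathfrak m_z^2$ with the conductor is an ideal of finite codimension in the normalized ring. So $f$ descends to $\Delta$, and it extends to an entire function $F$ by Cartan's Theorem B. The equation of $\Delta$ lies in $\mathfrak m_z^2$, so $\mathrm{d}F_z=\varphi$ for $z\in S$. Hence $F$ is transverse to $\Delta$ everywhere, and in particular it has no critical point near $\Delta$. Applying Theorem \ref{forst} again, with $Y_0=\Delta$, we may assume that $F$ has no critical point in $\C^2$.

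\emph{Step 2: a polynomial.} Increase $R$ so that $A$ lies in the bidisc $Q=\{|x|\leq R,\,|y|\leq R\}$. Let $P$ be a Taylor polynomial of $F$ of high order plus a small generic linear form. It satisfies (i) and has finitely many critical points, none of them in $Q$. After a generic linear change of coordinates close to the identity, these points have distinct $x$-coordinates and distinct $y$-coordinates.

\emph{Step 3: three shears.} Composing $P$ with a polynomial automorphism that is $C^1$-close to the identity on $Q$ preserves (i). It moves the critical points and creates no new one. A polynomial $g$ in one variable can take prescribed values at finitely many points outside the closed disc of radius $R$, while being arbitrarily $C^1$-small on that disc and of arbitrarily large degree. To see this, multiply the Lagrange polynomial of each such point $w_0$ by a high power of $w/w_0$, and add a small multiple of a polynomial of large degree vanishing at all the points.

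A first shear $(x,y)\mapsto(x,y+g(x))$ gives large values of $|y|$ to the critical points with $|x|>R$, and barely moves the others. All the critical points then have $|y|>R$, and we keep their $y$-coordinates distinct.

A second shear $(x,y)\mapsto(x+g(y),y)$ sends all of them to the axis $x=0$. This gives (ii). We take $\deg g>\deg P$. The monomials $x^iy^j$ of $P$ then give terms $(x-g(y))^iy^j$ of pairwise distinct degrees in $y$, each with constant leading coefficient. So the new polynomial, still called $P$, equals $c'y^e$ plus terms of lower degree in $y$, with $c'\neq0$ and $e\geq1$.

Finally, replace $P$ by $P(x,y+\eta x^M)$. Here $M$ is a multiple of $q$ with $M>\deg P$ and $aM>b$, and $\eta\neq0$ is small. The axis $x=0$ is fixed pointwise, so (ii) persists. Property (iii) holds with $\ell=Me$ and $c=c'\eta^e$.
\end{proof}

\subsection{Good flags}\label{flags}

From now on $B$ is a disjoint union of open sets $B_1,\dots,B_r$ and contains no compact analytic set of positive dimension. A union of disjoint balls is an example. This hypothesis is inherited by the intersection of $B$ with a closed complex submanifold. We set $K=X\setminus B$.

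Suppose that the common zeros of $n$ sections all lie in $B$. They then form a finite non-empty set. We call \emph{proportions} of the sections the fractions of these zeros, counted with multiplicity, that lie in $B_1,\dots,B_r$. The hypothesis and the proportions are unchanged if a section is slightly perturbed, multiplied by a non-zero constant, or raised to a power.

\begin{lemm}\label{start}
Assume that the $B_j$ are non-empty, and let $m_1,\dots,m_r>0$ have sum $1$. There are sections $\sigma_1,\dots,\sigma_n$ whose common zeros lie in $B$, with proportions arbitrarily close to the $m_j$, and such that $\sigma_1$ has a smooth divisor.
\end{lemm}

\begin{proof}
Take $n-1$ sections of large degree that vanish, and are independent, at one point of each $B_j$. By Bertini's theorem, after a small perturbation they cut out a smooth connected curve $E$ that contains a point $p_j$ of each $B_j$. If $n=1$, take $E=X$.

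Let $g$ be the genus of $E$ and $U\subset E\cap B_1$ a disc. The classes of the effective divisors of degree $g$ supported in $U$ form a set with non-empty interior in $\mathrm{Pic}^g(E)$. The Jacobian is a compact connected group. Hence, for some $g'$, every class of degree $g'$ contains an effective divisor supported in $U$.

For large $a$, choose integers $k_j\geq0$ with sum $a\deg\LL|_E-g'$, asymptotically proportional to the $m_j$. Some section of $\LL^a|_E$ has divisor $\sum k_jp_j$ plus an effective divisor of degree $g'$ in $U$. It extends to a section $\sigma_n$ on $X$. A last perturbation makes the divisor of $\sigma_1$ smooth.
\end{proof}

\begin{defi}\label{good}
Let $s_1,\dots,s_{n+1}$ be sections whose degrees satisfy $d_1\mid d_2\mid\dots\mid d_{n+1}$. Set $W_0=X$ and $W_k=\{s_1=\dots=s_k=0\}$. The sections form a \emph{good flag} if:
\begin{itemize}
\item[(a)] $s_1,\dots,s_k$ are independent along $W_k$, for $1\leq k\leq n+1$;
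\item[(b)] $s_1,\dots,s_{k+1}$ are independent along $W_{k-1}\cap K$, for $1\leq k\leq n$;
\item[(c)] $W_n\subset B$.
\end{itemize}
The proportions of the flag are those of $s_1,\dots,s_n$.
\end{defi}

By (a), each $W_k$ with $k\leq n$ is smooth of codimension $k$, and $W_{n+1}$ is empty. Let $O_k$ be the open set where $s_1,\dots,s_k$ are independent, and put $O_{n+2}=\emptyset$. Conditions (b) and (c) together read
\begin{equation}\label{incl}
W_{k-1}\cap K\subset O_{k+1}\qquad(1\leq k\leq n+1).
\end{equation}

\section{Proof of the main theorems}

\subsection{Construction of good flags}\label{constr}

\begin{prop}\label{flagprop}
Let $\sigma_1,\dots,\sigma_n$ be sections whose common zeros lie in $B$, and assume that $\sigma_1$ has a smooth divisor. There is a good flag with $s_1=\sigma_1$ and with the same proportions.
\end{prop}

\begin{proof}
We argue by induction on $n$, for all $X$, $\LL$ and $B$. Let $s_1=\sigma_1$, of degree $d_1$. Let $D$ be its divisor and $Y=X\setminus D$, an affine variety.

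If $n=1$, then $K$ is a compact subset of $Y$. By Theorem \ref{forst} there is a holomorphic function on $Y$ without critical points. Regular functions are dense among holomorphic ones. So for large $a$ there is a section $s_2$ of degree $ad_1$ such that $s_2/s_1^a$ has no critical point in $K$. After a small perturbation, $s_2$ does not vanish on $D$. Then $s_1,s_2$ is a good flag.

Assume now that $n\geq2$, so that $D$ is connected.

\medskip
\emph{Step 1: a flag on $D$.} Choose a common multiple $d_2$ of $d_1$ and $\deg\sigma_2$, large enough for the following. For every $d\geq d_2$, the bundles $\LL^d$ and $\LL^{d-d_1}$ are very ample, and sections of degree $d$ on $D$ extend to $X$. Let $s_2$ be a section of degree $d_2$, close to a power of $\sigma_2$, whose restriction to $D$ has a smooth divisor.

Apply the induction hypothesis on $D$ to $s_2,\sigma_3,\dots,\sigma_n$. This gives a good flag $s_2,\dots,s_{n+1}$ on $D$, which we extend to $X$. By (I2), the sections $s_1,\dots,s_{n+1}$ have the required proportions. They satisfy all the conditions of Definition \ref{good} except possibly (b) for $k=1$. In particular \eqref{incl} holds for $k\geq2$.

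Our goal is to replace $s_2$ by a section $\tau$ such that $s_1$ and $\tau$ are independent on all of $K$.

\medskip
\emph{Step 2: the polar curve.} Put $a=d_2/d_1$ and $b=d_3/d_1$, and consider
$$\pi=(x,y)=\big(s_2/s_1^a,\ s_3/s_1^b\big):Y\to\C^2.$$
By (I2), $s_1$ and $s_2$ are independent along $D$. The set where they are dependent is therefore a projective subvariety disjoint from the ample divisor $D$, hence finite. By (I3) it is the critical set of $x$. Add to $s_3$ the product of $s_1$ with a generic section of degree $d_3-d_1$. This changes nothing on $D$ and makes $\mathrm{d}y$ non-zero on that finite set. So $\mathrm{d}\pi$ vanishes nowhere.

Let $\overline\Gamma=X\setminus O_3$, and let $\Gamma=\overline\Gamma\cap Y$ be the set where $\mathrm{d}\pi$ has rank one. By \eqref{incl} with $k=2$,
$$\overline\Gamma\cap D\subset B.$$
This intersection is thus finite, and $\dim\overline\Gamma\leq1$ because $D$ is ample. On the other hand, the locus where an $n\times2$ matrix drops rank has codimension at most $n-1$ at each of its points. So every component of $\Gamma$ is a curve. Its closure meets $D$, at a point outside $W_3$ by (a). Hence $x$ or $y$ is unbounded on it, and $\pi$ is not constant on it.

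Let $\Delta$ be a reduced plane algebraic curve containing $\pi(\Gamma)$. We claim that for every $p\in\Gamma$, the image of $\mathrm{d}\pi_p$ is the tangent line to a branch of $\Delta$ at $\pi(p)$. Let $\gamma(t)$ parametrize a branch of $\Gamma$, with $\gamma(0)=p$. For small $t\neq0$ the vector $(\pi\circ\gamma)'(t)$ is non-zero, so it spans the image of $\mathrm{d}\pi_{\gamma(t)}$. The claim follows by letting $t\to0$, since $\mathrm{d}\pi$ has constant rank on $\Gamma$.

Finally, $\Gamma\cap K=\overline\Gamma\cap K$ is compact.

\medskip
\emph{Step 3: using the plane.} Apply Proposition \ref{planelemma} with $A=\pi(\Gamma\cap K)$, $q=3d_{n+1}$, and a large $R$ to be fixed below. By (i) and the claim, $P\circ\pi$ has no critical point in $\Gamma\cap K$. By (iii),
$$T_3(z_1,z_2,z_3)=z_1^{a\ell}\,P\big(z_2/z_1^a,\ z_3/z_1^b\big)$$
is a polynomial with $T_3(0,z_2,z_3)=cz_2^\ell$. It is homogeneous of degree $e=\ell d_2$ when $z_i$ has weight $d_i$.

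We will define polynomials $T_k(z_1,\dots,z_k)$ of weighted degree $e$ for $3\leq k\leq n+1$. For each of them write
$$\tau_k=T_k(s_1,\dots,s_k),\qquad\Sigma_k=\{\partial_2T_k=\dots=\partial_kT_k=0\}\subset\C^k,$$
and let $Z_k$ be the set of points of $K$ where $s_1$ and $\tau_k$ are dependent. We will ensure that
\begin{equation}\label{ind}
\Sigma_k\cap\{z_k=0\}\subset\{0\}\qquad\text{and}\qquad Z_k\subset O_{k+1}.
\end{equation}

Consider $k=3$. Where $z_1\neq0$, the points of $\Sigma_3$ correspond to the critical points of $P$. Where $z_1=0$, we have $\partial_2T_3=c\ell z_2^{\ell-1}$. So (ii) gives
$$\Sigma_3\subset\{z_2=0,\ |z_3|\geq R|z_1|^b\},$$
which proves the first half of \eqref{ind}. By (I3), $Z_3$ does not meet $\Gamma\cap K$. The other points of $K$ belong to $O_3$, so (I4) gives
$$Z_3\subset K\cap\{s_2=0,\ |s_3|\geq R|s_1|^b\}.$$
As $R\to\infty$, the compact sets on the right decrease to $K\cap W_2$, which lies in $O_4$ by \eqref{incl}. We fix $R$ so large that they lie in $O_4$. This proves \eqref{ind} for $k=3$.

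\medskip
\emph{Step 4: a chain of perturbations.} Suppose that \eqref{ind} holds for some $k\leq n$. Since $3d_{n+1}$ divides $e$, the number $e_k=(e-d_{k+1})/d_k$ is an integer, at least $2$. For small $\eps_k\neq0$, set
$$T_{k+1}=T_k+\eps_k\,z_{k+1}z_k^{e_k}.$$
On $\Sigma_{k+1}$, the equation $\partial_{k+1}T_{k+1}=0$ forces $z_k=0$. Since $e_k\geq2$, the other equations then say that $(z_1,\dots,z_k)\in\Sigma_k$. By \eqref{ind}, $z_1=\dots=z_k=0$. So $\Sigma_{k+1}$ lies in the $z_{k+1}$-axis.

By \eqref{ind} and (I1), $s_1$ and $\tau_{k+1}$ are independent on the compact set $K\setminus O_{k+1}$ when $\eps_k$ is small. On $O_{k+1}$ we can use (I4). This gives $Z_{k+1}\subset K\cap W_k$, which lies in $O_{k+2}$ by \eqref{incl}. So \eqref{ind} holds for $k+1$.

At the end of the chain, $Z_{n+1}\subset O_{n+2}=\emptyset$. Thus $s_1$ and $\tau=\tau_{n+1}$ are independent on $K$.

\medskip
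\emph{Step 5: a second flag on $D$.} By taking the $\eps_k$ small, we make $\tau|_D$ as close as we wish to $cs_2^\ell$. So the common zeros of $\tau,s_3,\dots,s_n$ on $D$ lie in $B$, with the original proportions. After a further small perturbation, $\tau|_D$ has a smooth divisor, and $s_1,\tau$ are still independent on $K$.

Apply the induction hypothesis on $D$ a second time, to $\tau,s_3,\dots,s_n$. We get a good flag $\tau,s_3',\dots,s_{n+1}'$ on $D$, which we extend to $X$. By (I2) and Step 4, the sections $s_1,\tau,s_3',\dots,s_{n+1}'$ form a good flag on $X$ with the required proportions.
\end{proof}

\subsection{From a good flag to a pencil}\label{glue}

Let $s_1,\dots,s_{n+1}$ be a good flag and put $\delta=d_{n+1}$. For small $\lambda,\kappa>0$, define
$$t_i=\lambda^is_i^{\delta/d_i},\qquad w_{ij}=\frac{s_j}{s_i^{d_j/d_i}}\quad(j>i),\qquad f_i=i+\sum_{j>i}\kappa^jw_{ij}.$$
The $t_i$ are sections of degree $\delta$ with no common zero. We write $\|t\|=\max_i|t_i|$, a positive continuous function on $X$. The $f_i$ are rational functions, and each $t_if_i$ is a holomorphic section of degree $\delta$. Hence
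$$\alpha_N=\sum_{i=1}^{n+1}t_i^Nf_i\qquad\text{and}\qquad\beta_N=\sum_{i=1}^{n+1}t_i^N$$
are sections of degree $N\delta$. Where $t_i$ is larger than the other $t_j$, the quotient $\alpha_N/\beta_N$ is close to $f_i$. The next proposition shows that passing from one $f_i$ to another creates no critical point in $K$.

\begin{prop}\label{glueprop}
One can choose $\lambda$ and $\kappa$ so that $\{|t_{n+1}|=\|t\|\}\subset B$ and the following holds. There is $c\in(0,1)$ such that, for all large $N$ and all unit vectors $\zeta\in\C^2$,
\begin{equation}\label{twosided}
\frac cN\,\|t\|^N\leq\big|j^1(\zeta_0\alpha_N+\zeta_1\beta_N)\big|\leq\frac Nc\,\|t\|^N\qquad\text{on }K.
\end{equation}
If $n=2$, we also have $|\alpha_N|+|\beta_N|\geq c\|t\|^N$ on $K$.
\end{prop}

\begin{proof}
\emph{Choice of $\lambda$.} If $|t_k(p)|=\|t(p)\|$, then $|s_j(p)|^{\delta/d_j}=O(\lambda)$ for all $j<k$. So $p$ is close to $W_{k-1}$. By \eqref{incl} and compactness, we can fix $\lambda$ so that
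\begin{equation}\label{dominant}
p\in K\ \text{ and }\ |t_k(p)|=\|t(p)\|\quad\Longrightarrow\quad k\leq n\ \text{ and }\ p\in O_{k+1}.
\end{equation}

\emph{Choice of $\kappa$.} For a non-empty set $I\subset\{1,\dots,n\}$, let $K_I$ be the compact set of points of $K$ where $|t_j|=\|t\|$ for all $j\in I$. The sections $s_j$ with $j\in I$ do not vanish on it. Fix $i\in I$ and put $\theta_j=\mathrm{d}\log(t_j/t_i)$ for $j\in I\setminus\{i\}$.

Let $j_0$ be the least index greater than $i$ that is not in $I$. Then $j_0\leq\max I+1$. By \eqref{dominant}, the sections $s_j$ with $j\in I\cup\{j_0\}$ are independent on $K_I$. Pull back the forms $\theta_j$ and $\mathrm{d}w_{ij_0}$ to $\hat X$. Modulo $\mathrm{d}s_i$, they are non-zero multiples of $\mathrm{d}s_j$ and $\mathrm{d}s_{j_0}$. So these forms are linearly independent on $K_I$.

For $i<j<j_0$ the index $j$ is in $I$, and $\mathrm{d}w_{ij}$ is proportional to $\theta_j$. Hence, modulo the $\theta_j$,
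$$\mathrm{d}f_i=\kappa^{j_0}\big(\mathrm{d}w_{ij_0}+O(\kappa)\big)\qquad\text{uniformly on }K_I.$$
We can therefore fix $\kappa$ so that, for all $I$ and all $i\in I$, on $K_I$,
\begin{equation}\label{wall}
|f_i-i|<\tfrac12,\qquad\text{and $\mathrm{d}f_i$ and the $\theta_j$, $j\in I\setminus\{i\}$, are linearly independent.}
\end{equation}

\emph{The estimate.} The upper bound in \eqref{twosided} is clear. For the lower bound, let $p\in K$, choose $i$ with $|t_i(p)|=\|t(p)\|$, and put
$$G=(\zeta_0\alpha_N+\zeta_1\beta_N)/t_i^N.$$
The form $\nabla t_i/t_i$ is bounded at such points. So it suffices to bound $|G(p)|+|\mathrm{d}G(p)|$ from below, uniformly for large $N$.

Suppose that this fails. Then $G$ and $\mathrm{d}G$ tend to $0$ along a sequence $(N,p_N,\zeta^N)$ with $N\to\infty$. We may assume that $i$ is constant, $p_N\to p$ and $\zeta^N\to\zeta$. Let $I=\{j:|t_j(p)|=\|t(p)\|\}$. It contains $i$, and $I\subset\{1,\dots,n\}$ by \eqref{dominant}.

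The terms of $G$ with $j\notin I$ are $(t_j/t_i)^{N-1}$ times bounded holomorphic functions near $p$. They are exponentially small, together with their derivatives. For $j\in I$, put
$$\rho_j=(t_j/t_i)^N(p_N),\qquad c_j=\zeta_0^Nf_j(p_N)+\zeta_1^N.$$
Then $|\rho_j|\leq1$ and $\rho_i=1$. At $p_N$ we have
\begin{equation}\label{system}
\sum_{j\in I}\rho_jc_j\to0,\qquad\sum_{j\in I\setminus\{i\}}N\rho_jc_j\,\theta_j+\zeta_0^N\sum_{j\in I}\rho_j\,\mathrm{d}f_j\to0.
\end{equation}
The $\theta_j$ are independent at $p$, so the second relation shows that $N\rho_jc_j$ is bounded for $j\neq i$. The first relation then gives $c_i\to0$. Thus $\zeta_0f_i(p)+\zeta_1=0$, and in particular $\zeta_0\neq0$.

For $j\in I\setminus\{i\}$, it follows that $c_j\to\zeta_0(f_j(p)-f_i(p))$. This limit is non-zero by \eqref{wall}, so $\rho_j\to0$. The second relation in \eqref{system} now shows that $\mathrm{d}f_i(p)$ is a linear combination of the $\theta_j(p)$. This contradicts \eqref{wall}.

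\emph{The case $n=2$.} If the last assertion fails, the same argument gives sequences with $\sum_I\rho_j\to0$ and $\sum_I\rho_jf_j(p_N)\to0$. Since $\rho_i=1$ and $I\subset\{1,2\}$, this forces $I=\{1,2\}$ and $f_1(p)=f_2(p)$. This again contradicts \eqref{wall}.
\end{proof}

Let $\mathcal U_N\subset V_{N\delta}$ be the set of pairs $(\alpha,\beta)$ such that
$$\sup_X\big(|j^1(\alpha-\alpha_N)|+|j^1(\beta-\beta_N)|\big)\leq\frac c{2N}\min_X\|t\|^N.$$
For large $N$, every pair in $\mathcal U_N$ satisfies the conclusions of Proposition \ref{glueprop} with $c/2$ in place of $c$. By (I5), \emph{every Lefschetz pencil in $\mathcal U_N$ has all its critical points in $B$}. If $n=2$, its base points are in $B$ too.

\subsection{Counting the critical points in each ball}\label{count}

Assume now that the $B_j$ are balls with disjoint closures. Let $m_1',\dots,m_r'$ be the proportions of the good flag.

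\begin{prop}\label{countprop}
Let $d=N\delta$. As $N\to\infty$, uniformly over the pairs in $\mathcal U_N$ that define a Lefschetz pencil,
$$d^{-n}\,\#\big(\crit(u_{\alpha\beta})\cap B_j\big)\longrightarrow(n+1)\,m_j'\int_Xc_1(\LL)^n.$$
\end{prop}

\begin{proof}
We use the Monge--Amp\`ere calculus of \cite[Chapter III, \S\S3, 4 and 8]{De}, with $dd^c=\frac{i}{\pi}\partial\bar\partial$. Let $\Omega\supset\overline{B_j}$ be a slightly larger ball that does not meet the other balls, and trivialize $\LL$ on it. Sections become functions on $\Omega$. We write $Js=(s,\mathrm{d}s)\in\C^{n+1}$ and
$$\psi=\frac1\delta\log\max_i|t_i|,$$
where $|\cdot|$ now denotes the modulus.

Fix any sequence of pairs $(\alpha,\beta)\in\mathcal U_N$ defining Lefschetz pencils, and put
$$\Phi(p,\zeta)=J(\zeta_0^d\alpha+\zeta_1^d\beta)(p).$$
This is a section of $\mathcal O(d)^{\oplus(n+1)}$ on $\Omega\times\CP^1$. The section $J(\zeta_0\alpha+\zeta_1\beta)$ has one zero above each critical point and no other zero. These zeros are simple because the critical points are non-degenerate. So $\Phi$ has $d\cdot\#(\crit(u_{\alpha\beta})\cap B_j)$ zeros, counted with multiplicity, all lying above $B_j$.

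The function $v_d=\frac1d\log|\Phi|$ is a plurisubharmonic weight on $\mathcal O(1)$. By King's formula, $(dd^cv_d)^{n+1}$ is $d^{-n-1}$ times the zero cycle of $\Phi$. Let $\chi$ be a smooth function with compact support in $\Omega$, equal to $1$ near $\overline{B_j}$. Then
\begin{equation}\label{mass}
d^{-n}\,\#\big(\crit(u_{\alpha\beta})\cap B_j\big)=\int_{\Omega\times\CP^1}\chi\,(dd^cv_d)^{n+1}.
\end{equation}

By \eqref{twosided}, $v_d$ converges to $v=\psi+\log\max(|\zeta_0|,|\zeta_1|)$, uniformly above compact subsets of $\Omega\setminus B_j$. The difference $v_d-v$ is a function on $\Omega\times\CP^1$, and integration by parts gives
$$\int\chi\,\big((dd^cv_d)^{n+1}-(dd^cv)^{n+1}\big)=\sum_{k=0}^n\int(v_d-v)\,dd^c\chi\wedge(dd^cv_d)^k\wedge(dd^cv)^{n-k}.$$
Near the support of $dd^c\chi$, the $v_d$ converge uniformly. By the Chern--Levine--Nirenberg inequality, the right-hand side tends to $0$. So \eqref{mass} tends to
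$$\int_{\Omega\times\CP^1}\chi\,(dd^cv)^{n+1}=(n+1)\int_\Omega\chi\,(dd^c\psi)^n.$$

It remains to compute the last integral. The map $t=[t_1:\dots:t_{n+1}]:X\to\CP^n$ is finite, of degree $\delta^n\int_Xc_1(\LL)^n$. The measure $\delta^n(dd^c\psi)^n$ is the pull-back under $t$ of the Haar probability measure on the unit torus.

By Proposition \ref{glueprop}, the preimage of the closed polydisc $\{|z_i|\leq|z_{n+1}|\text{ for all }i\}$ lies in $B$. The number of preimages in $B_j$, counted with multiplicity, is therefore the same for all points of this polydisc. The fibre above its centre is $\{t_1=\dots=t_n=0\}$, so this number is $m_j'\deg t$. Hence $\int\chi\,(dd^c\psi)^n=m_j'\int_Xc_1(\LL)^n$.
\end{proof}

\subsection{End of the proofs of Theorems \ref{ball}, \ref{surface}, \ref{limits} and \ref{main}}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{start} and Proposition \ref{flagprop}, there is a good flag for $B=B_1\cup\dots\cup B_r$ whose proportions are within $\eps/2$ of the $m_j$. Let $d=N\delta$ with $N$ large. By Section \ref{glue} and Proposition \ref{countprop}, every Lefschetz pencil in $\mathcal U_N$ has the required properties. So does every non-zero multiple of such a pair, since it defines the same pencil.

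Cauchy's estimates give $\sup_X|j^1s|\leq e^{O(d)}\|s\|_{L^2}$ for sections of degree $d$. Hence there is $C_1$ such that $(\alpha_N,\beta_N)$ has norm at most $e^{C_1d}$, and $\mathcal U_N$ contains the $L^2$ ball of radius $e^{-C_1d}$ around it. So $e^{-C_1d}\mathcal U_N$ contains a ball of radius $\rho=e^{-2C_1d}$ that lies within distance $2$ of the origin. Write $M=\dim V_d=O(d^n)$. The Gaussian measure of this ball is at least
$$e^{-4}\rho^{2M}/M!\ \geq\ e^{-Cd^{n+1}}.$$
Almost every pair defines a Lefschetz pencil. The theorem follows with $d_0=N_0\delta$, for $N_0$ large enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ball} and \ref{surface}]
For Theorem \ref{ball}, apply Theorem \ref{main} to one ball contained in $B$. When $n=2$, the Lefschetz pencils in $\mathcal U_N$ have neither base points nor critical points in $X\setminus B$, so they are submersions there. They map $X\setminus B$ onto $\CP^1$ because a ball contains no compact curve.
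\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Fix a distance inducing the weak topology on probability measures, and let $\eta>0$. Choose distinct points $p_1,\dots,p_r\in F$ that are $\eta$-dense in $F$, and numbers $m_j>0$ with sum $1$, such that $\sum m_j\delta_{p_j}$ is $\eta$-close to $\mu$. Apply Theorem \ref{main} to very small balls around the $p_j$, with $\eps$ small and less than every $m_j$. We obtain Lefschetz pencils $u$ of arbitrarily large degree such that $\nu_u$ is $2\eta$-close to $\mu$. Their critical points all lie in these balls, and each ball contains at least one. So $\crit(u)$ is $2\eta$-close to $F$. Letting $\eta\to0$ concludes the proof.
\end{proof}

\end{document}
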